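\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\newcommand{\al}{\alpha}
\newcommand{\veps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\given}{\,|\,}
\newcommand{\gin}{g^{\mathrm{in}}}
\DeclareMathOperator{\bet}{Beta}
\DeclareMathOperator{\bel}{Be}
\DeclareMathOperator{\kl}{KL}
\DeclareMathOperator{\osc}{osc}

\title{Recentred spike and slab P\'olya trees:\\ exact supremum-norm adaptation to every regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Supremum-norm posterior contraction is studied in density estimation on the unit interval. A spike and slab P\'olya tree is introduced whose spikes are located by random analytic profiles passed down the tree. This single prior does not depend on the sample size. Its posterior contracts at the exact minimax rate $(\log n/n)^{\al/(2\al+1)}$ for every regularity $\al>0$, uniformly over H\"older balls, with no lower bound on the true density. The rate also adapts to local regularity. The prior weights $\pi_l$ need only satisfy $\sum_l2^l\pi_l<\infty$ and $\log(1/\pi_l)=O(l)$, and for nonincreasing weights neither condition can be weakened. For the original prior of Castillo and Mismer, with weights proportional to $e^{-\kappa l}$ and $\al\le1$, the lower bound on the density is removed as well, and the critical value of $\kappa$ is shown to be $\log 2$.
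\end{abstract}

\section{Introduction}

A P\'olya tree builds a random distribution by dividing mass between the two halves of each dyadic interval; see \cite{lavine} and Chapter 3 of \cite{gv}. The likelihood factorises along the tree, which makes these priors well suited to the supremum norm. Castillo \cite{c17} obtained the minimax rate in that norm when the regularity $\al\le1$ is known. Castillo and Mismer \cite{cm} made the result adaptive by allowing each split to be exactly even with high prior probability. Their theorem has three restrictions: the regularity is at most $1$, the density is bounded away from zero, and the prior weights must decay at a speed that depends on the unknown bounds on the density.

Other results lift these restrictions only in part. After the non-adaptive rates of \cite{c14}, Hoffmann, Rousseau and Schmidt-Hieber \cite{hrs} obtained adaptation over a bounded range of regularities above $1/2$, with an abstract prior on a finite net depending on $n$. Naulet \cite{naulet} uses a spike and slab wavelet prior on the log-density. His rate is exact when $\al$ lies between $1/2$ and the regularity of the wavelets, and loses a factor $\log n$ when $\al\le1/2$. He leaves open the case of densities that are not bounded below. For optional P\'olya trees \cite{wm}, the rate of \cite{cr} has an extra logarithmic factor and requires $\al\le 1$ and a lower bound. The P\'olya tree ensembles of \cite{r} reach every $\al>0$, but in Hellinger and $L^1$ distances and up to logarithms. Locally adaptive rates are obtained in \cite{rr} for regression, and in \cite{gkr} for point process intensities of regularity at most $1$, with priors of P\'olya tree type.

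This paper removes the three restrictions together, at no cost in the rate. To our knowledge, no prior on densities was known to give the exact supremum-norm rate for all $\al>0$ simultaneously, even for densities bounded below. We also determine which prior weights are admissible.

\subsection{Density estimation model}

The data $X=(X_1,\dots,X_n)$ are independent, with common Lebesgue density $f_0$ on $[0,1)$. A prior $\Pi$ on densities $f$ and the likelihood $\prod_if(X_i)$ give a posterior $\Pi[\cdot\given X]$. We study it under the true law of the data, with probability $P_{f_0}$ and expectation $E_{f_0}$.

\subsection{Function spaces}

A \emph{node} is a dyadic interval $I=[k2^{-l},(k+1)2^{-l})\subseteq[0,1)$. It has level $\ell(I)=l$, length $|I|$, midpoint $x_I$, and left and right halves $I_0,I_1$, called its children.

A function $f$ is \emph{$(\al,R)$-smooth on a node $U$} if for every node $I\subseteq U$ there are numbers $b_k\in[-R,R]$ such that
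\begin{equation}\label{smooth}
\sup_{x\in I}\Big|f(x)-\sum_{0\le k<\al}b_k(x-x_I)^k\Big|\le R|I|^\al .
\end{equation}
Let $\Sigma(\al,R)$ be the set of densities that are $(\al,R)$-smooth on $[0,1)$. By Taylor's formula it contains all densities in the usual H\"older ball of radius $R$. For $\al\le1$, summing the Haar series shows that each Haar wavelet ball of densities used in \cite{cm} is also contained in some $\Sigma(\al,R)$. Set
\[
h_{n,\al}=\Big(\frac{\log n}{n}\Big)^{\frac1{2\al+1}},\qquad \veps_{n,\al}=\Big(\frac{\log n}{n}\Big)^{\frac\al{2\al+1}} .
\]
The sequence $\veps_{n,\al}$ is the minimax supremum-norm rate over H\"older balls; the lower bound is due to \cite{kh}.

\medskip\noindent\emph{Outline.} Section \ref{sec-prior} defines the prior and describes its posterior. Section \ref{sec-main} states and discusses the results. They are proved in Section \ref{sec-proofs}, using lemmas established in Section \ref{sec-app}.

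\section{Recentred spike and slab P\'olya trees}\label{sec-prior}

\subsection{Tree prior distributions}

A family of \emph{splits} $Y_I\in(0,1)$ assigns masses to the nodes through
\[
P([0,1))=1,\qquad P(I_0)=P(I)Y_I,\qquad P(I_1)=P(I)(1-Y_I).
\]
A tree prior is a law on the splits. The priors below have as parameters a number $a>0$ and weights $\pi_l\in[0,1)$, $l\ge0$. We write $\pi_I=\pi_{\ell(I)}$.

\subsection{The case of even splits}

The \emph{evenly split} prior (\cite{gv}, Section 3.7.4) has independent splits
\[
Y_I\sim(1-\pi_I)\delta_{1/2}+\pi_I\bet(a,a).
\]
Let $L$ be the largest integer with $2^LL^2\le n$. The spike and slab P\'olya tree of \cite{cm} is the evenly split prior with weights of the form
\begin{equation}\label{cmweights}
\pi_l=c_ne^{-\kappa l}\,\ind_{l<L},
\end{equation}
where $\kappa>0$ and $c_n\in(0,1)$ is bounded away from zero. Its draws are histograms.

\subsection{Recentring the spikes}

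We replace the spike location $1/2$ by the split that a smooth function would produce. For a node $I$ and a sequence $\theta=(\theta_k)_{k\ge1}$ in $[-1/2,1/2]$, define the \emph{profile}
\begin{equation}\label{profile}
g_{I,\theta}(x)=1+\frac1{|I|}\sum_{k\ge1}\theta_k(x-x_I)^k,\qquad x\in I .
\end{equation}
It takes values in $[1/2,3/2]$. Each node carries a \emph{mark} $\omega_I=(\gamma_I,W_I,\rho_I,\theta_I)$, where
\[
\gamma_I\sim\bel(\pi_I),\quad W_I\sim\bet(a,a),\quad\rho_I\sim\bel(\pi_I),\quad\theta_{I,k}\sim\mathrm{Unif}[-1/2,1/2],
\]
$\bel$ is the Bernoulli law, and all these variables are independent. The root receives the incoming profile $1$. A node $I$ with incoming profile $\gin_I$ sets
\[
g_I=\begin{cases}\gin_I&\text{if }\rho_I=0,\\ g_{I,\theta_I}&\text{if }\rho_I=1,\end{cases}
\qquad q_I=\frac{\int_{I_0}g_I}{\int_Ig_I},\qquad
Y_I=\begin{cases}q_I&\text{if }\gamma_I=0,\\ W_I&\text{if }\gamma_I=1,\end{cases}
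\]
and passes the restrictions of $g_I$ to its children as their incoming profiles.

\medskip\noindent\emph{Definition.} The resulting tree prior is the \emph{recentred spike and slab P\'olya tree}. A node is \emph{active} if $\gamma_I=1$ or $\rho_I=1$.
\medskip

Setting every $\rho_I$ to zero gives back the evenly split prior. Centring a P\'olya tree at a random distribution is a classical idea \cite{lavine}, and latent states transmitted along the tree appear in \cite{wm,ma}. What matters here is that the centre can be renewed at any node without activating its ancestors, and that it has the scaling \eqref{profile}. On a node of length $n^{-c}$, this scaling makes every profile a polynomial of bounded degree up to an error $n^{-2}$. No degree has to be selected.

If $\sum_l2^l\pi_l<\infty$, only finitely many nodes are active, and $P$ has a piecewise analytic density $f$, given by \eqref{product} below. The prior is conjugate given the profiles. Let $N_I$ be the number of observations in $I$ and $\mathrm B$ the Beta function.

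\begin{thm}\label{thm-conj}
Suppose $\sum_l2^l\pi_l<\infty$. Given $X$ and all the variables $(\rho_I,\theta_I)$, the splits are independent, with
\[
Y_I\sim(1-\tilde\pi_I)\delta_{q_I}+\tilde\pi_I\bet(a+N_{I_0},a+N_{I_1}),
\]
where
\[
\tilde\pi_I=\frac{\pi_IT_I}{1-\pi_I+\pi_IT_I},\qquad
T_I=\frac{\mathrm B(a+N_{I_0},a+N_{I_1})}{\mathrm B(a,a)\,q_I^{N_{I_0}}(1-q_I)^{N_{I_1}}}.
\]
\end{thm}

\section{Estimation with recentred P\'olya trees}\label{sec-main}

\subsection{Adaptive supremum-norm convergence rate}

Consider fixed weights $\pi_l\in(0,1)$ such that
\begin{equation}\label{W}
\sum_{l\ge0}2^l\pi_l<\infty\qquad\text{and}\qquad\sup_{l\ge0}\frac{\log(1/\pi_l)}{l+1}<\infty .
\end{equation}
Examples are $\pi_l=3^{-l-1}$ and $\pi_l=2^{-l}(l+2)^{-2}$. For an arbitrary density $f_0$, let $U_n=U_n(f_0,\al,R)$ be the union of the nodes of length at least $h_{n,\al}^{1/2}$ on which $f_0$ is $(\al,R)$-smooth.

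\begin{thm}\label{thm-rate}
Let $\Pi$ be the recentred prior, with any $a>0$ and weights satisfying \eqref{W}. For every $\al>0$ and $R>0$ there is $M>0$ such that, as $n\to\infty$,
\begin{equation}\label{rate}
\sup_{f_0\in\Sigma(\al,R)}E_{f_0}\Pi\big[\|f-f_0\|_\infty>M\veps_{n,\al}\given X\big]\to0 .
\end{equation}
More generally, uniformly over all densities $f_0$,
\begin{equation}\label{local}
E_{f_0}\Pi\Big[\sup_{x\in U_n}|f(x)-f_0(x)|>M\veps_{n,\al}\,\Big|\,X\Big]\to0 .
\end{equation}
\end{thm}

The prior involves none of $n$, $\al$ and $R$, and the density may vanish at points or on intervals. By \eqref{local}, the rate in a smooth region is unaffected by the behaviour of $f_0$ elsewhere, where it may be rough or unbounded.

The proof has three steps. First, wherever its spike lies, each posterior split is close to the empirical one. This controls the masses $P(I)$. Second, an interval whose length is the local bandwidth contains a bounded number of active nodes, so it has a long run of levels with no activity. Third, along such a run the masses determine the current profile, which must therefore be close to a multiple of $f_0$. Deeper active nodes then bring too little likelihood to be selected.

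\subsection{Necessity of the conditions on the weights}

\begin{thm}\label{thm-nec}
Let $\Pi$ be the recentred prior with fixed weights $\pi_l\in(0,1)$.
\begin{enumerate}
\item[(i)] If the first condition in \eqref{W} fails, then for every continuous density $f_0$, the prior probability that $P$ has a density $f$ with $\|f-f_0\|_\infty\le1/4$ is zero.
\item[(ii)] If the first condition holds, the second fails and $(\pi_l)$ is nonincreasing, then for all $\al>0$, $R>1$ and $M>0$,
\[
\limsup_{n\to\infty}\sup_{f_0\in\Sigma(\al,R)}E_{f_0}\Pi\big[\|f-f_0\|_\infty>M\veps_{n,\al}\given X\big]=1 .
\]
\end{enumerate}
\end{thm}

\subsection{The critical decay for even splits}

Theorem 2 of \cite{cm} assumes $0<m_0\le f_0\le m_1$ and $\kappa\ge\kappa_0(m_0,m_1)$. The sufficient value given there is $576\,m_1/m_0+5\log2$. The variants proposed there for unknown $m_0,m_1$ lose a diverging factor in the rate. In fact the threshold is universal.

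\begin{thm}\label{thm-even}
Let $\Pi$ be the evenly split prior with $a>0$ and weights \eqref{cmweights}, and let $0<\al\le1$.
\begin{enumerate}
\item[(i)] If $\kappa>\log2$, then for every $R$ there is $M$ such that \eqref{rate} and \eqref{local} hold.
\item[(ii)] If $\kappa=\log2$, then \eqref{rate} holds with the supremum restricted to $f_0\ge m_0$, for any $m_0>0$. However, for $R$ large enough there are $c>0$ and $f_{0,n}\in\Sigma(\al,R)$ such that
\[
\liminf_{n\to\infty}E_{f_{0,n}}\Pi\big[\|f-f_{0,n}\|_\infty\ge c/\log^2n\given X\big]>0 .
\]
\item[(iii)] If $\kappa<\log2$ and $f_0=1$, then $E_{f_0}\Pi[\|f-f_0\|_\infty\ge c/\log^2n\given X]\to1$ for some $c>0$.
\item[(iv)] If $\kappa\ge\log2$ and $f_0(x)=1/2+x$, then $E_{f_0}\Pi[\|f-f_0\|_\infty\ge c\,\veps_{n,1}\given X]\to1$ for some $c>0$.
\end{enumerate}
\end{thm}

Parts (iii) and (iv) show that no choice of $\kappa$ makes this prior optimal for a regularity $\al>1$.

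\subsection{Discussion}\label{sec-disc}

The spike and slab results of \cite{hrs,naulet} assume weights at most $2^{-(1+\tau)l}$, with $\tau>1/2$ and $\tau>0$ respectively. Summability is enough here because the slab rarely produces a split close to the true one. This gives a polynomial gain at the nodes that contain many observations (Lemma \ref{lem-prune}). The absence of an extra logarithm is due to the fact that an isolated active node has prior cost $O(\log n)$. Priors that must activate all its ancestors do lose a logarithmic factor \cite{crock}.

Some questions are not treated. We do not extend the Bernstein--von Mises theorem or the confidence bands of \cite{cm}. The marginal posterior of the profiles is not given in closed form, and we do not study its computation. Finally, our treatment of the zeros of $f_0$ (Lemma \ref{lem-cells}) uses that the dimension is one.

\section{Proofs of the main results}\label{sec-proofs}

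\subsection{Preliminaries and notation}\label{sec-prelim}

\emph{Subtrees.} Let $\cT_J$ be the set of nodes contained in $J$, including $J$. Let $\omega$ denote their marks, $\Pi_J$ the prior law of $\omega$, and $s_J$ the number of active nodes in $\cT_J$. Let $\cG_J$ be the set of restrictions to $J$ of the profiles $g_{A,\theta}$ with $A\supseteq J$. For the evenly split prior, take $\cG_J=\{1\}$. Write
\[
p_I=\int_If_0,\qquad [g]_I=g\ind_I\Big/\int_Ig .
\]

The construction of the prior can be started at $J$ from any incoming function $g$ bounded away from zero and infinity. If $s_J<\infty$, it produces the following probability density on $J$:
\begin{equation}\label{product}
\phi_J(g,\omega)(x)=[g]_J(x)\prod_{\substack{I\in\cT_J\text{ active}\\ x\in I}}
\frac{Y_I[g_I]_{I_0}(x)+(1-Y_I)[g_I]_{I_1}(x)}{[\gin_I]_I(x)} .
\end{equation}
Indeed, start from $[g]_J$ and visit the active nodes by increasing level. Visiting $I$ preserves its mass and replaces the conditional density on $I$, which is the denominator, by the numerator. Note that at an active node, $Y_I$ depends on $\omega_I$ only.

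If $g=\gin_J$, then $f=P(J)\phi_J(g,\omega)$ on $J$. The function $\gin_J$, the mass $P(J)$ and the values of $f$ outside $J$ depend only on the marks outside $\cT_J$. Given those marks, the posterior law of $\omega$ is therefore
\begin{equation}\label{cond}
\frac{\Lambda_J(g,\omega)\,d\Pi_J(\omega)}{Z_J(g)},\qquad
\Lambda_J(g,\omega)=\prod_{i:X_i\in J}\frac{\phi_J(g,\omega)(X_i)}{[f_0]_J(X_i)},
\end{equation}
where $g=\gin_J$ and $Z_J(g)=\int\Lambda_J(g,\omega)\,d\Pi_J(\omega)$. If $p_J=0$, the product is almost surely empty. Since $\phi_J$ is a density on $J$, for nonrandom $g$ and $\omega$,
\begin{equation}\label{mean}
E_{f_0}\Lambda_J(g,\omega)\le1 .
\end{equation}

\medskip\noindent\emph{Setting for the upper bounds.} Fix $\al,R>0$. The prior is either the recentred one, or the evenly split one with $\al\le1$. The weights may depend on $n$, and for some fixed $\lambda$ they satisfy
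\begin{equation}\label{W2}
\pi_l\ge e^{-\lambda(l+1)}\quad(l<L),\qquad\sum_{l\ge0}2^l\pi_l\le\lambda\log n .
\end{equation}
The density $f_0$ is arbitrary. Constants depend only on $\al,R,a,\lambda$, and $n$ exceeds a threshold depending only on these. The constants $c,C$ may change between occurrences. Put
\[
h=h_{n,\al},\quad\veps=h^\al,\quad t=\sqrt{\log n/n},\quad\beta=\min(\al,1),\quad u=h^{\beta^2/10},\quad r=\lceil8\al+5\rceil .
\]
Then $u$ decreases polynomially in $n$, and
\begin{equation}\label{scales}
t^2=h\veps^2,\qquad(h\veps)^\beta=\veps u^{10},\qquad h^{r/2}\le n^{-2},\qquad2^{-L}\le Ct^2\log n .
\end{equation}
There are at most $n$ nodes of level at most $L$. If $|J|\le\sqrt h$, then under the prior $s_J$ is a sum of independent Bernoulli variables with total mean at most $2\lambda|J|\log n\le h^{1/3}$. Hence
\begin{equation}\label{moment}
\Pi_J[s_J=0]\ge1/2,\qquad\int z^{s_J}d\Pi_J\le e\quad\text{for }1\le z\le h^{-1/3}.
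\end{equation}
The relative noise level at $I$ and, where $f_0>0$, the accuracy of a profile are
\[
\sigma_I=t/\sqrt{p_I},\qquad d_I(g)=\osc_I\log(g/f_0),
\]
with $\osc_I$ the supremum minus the infimum over $I$. For positive functions $g,g'$ let
\[
D_J(g,g')=\sup_{I\in\cT_J}\Big|\sum_{i:X_i\in I}\log\frac{[g]_I}{[g']_I}(X_i)\Big| .
\]

\medskip\noindent\emph{Cells.} To each $x\in U_n$ we attach a node $J\ni x$, called a \emph{cell}. Let $m=f_0(x)$.
\begin{itemize}
\item If $m\le\veps u$, then $J$ is the largest such node with $|J|\le h\veps/u$. It is called \emph{sparse}.
\item If $m>\veps u$, then $J$ is the largest such node with $|J|\le h\bar m$, where $\bar m=\max(m,\veps/u^2)$. It is called \emph{regular, of height $m$}.
\end{itemize}
The cells are nonrandom and may overlap. By Lemma \ref{lem-cells} they have length at most $\sqrt h$ and level less than $L$.

\medskip\noindent\emph{An event of high probability.} For $I$ inside a regular cell, let $V_I$ be the span of $\ind_I$ and the functions $x^k\ind_I/f_0$, $0\le k\le r$. Let $\cB$ be the event on which the following hold.
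\begin{enumerate}
\item[(B1)] $|\sqrt{N_I}-\sqrt{np_I}|\le5\sqrt{\log n}$ whenever $\ell(I)\le L$.
\item[(B2)] For every $I$ inside a regular cell with $\ell(I)\le L$, and every $v\in V_I$,
\[
\Big|\sum_iv(X_i)-n\int vf_0\Big|\le6\|v\|_\infty\big(\sqrt{np_I\log n}+\log n\big).
\]
\item[(B3)] $(3|J|\sup_Jf_0/p_J)^{N_J}\le n^9$ for every sparse cell $J$ with $p_J>0$.
\end{enumerate}
By Lemma \ref{lem-B}, $P_{f_0}(\cB^c)\le1/n$.

\subsection{Proof of Theorem \ref{thm-conj}}

The computation is that of Theorem 1 in \cite{cm}, with $q_I$ in place of $1/2$. Fix all $(\rho_I,\theta_I)$, and let $f_*$ be the density obtained by setting every $\gamma_I$ to zero. Then
\[
\prod_i\frac{f(X_i)}{f_*(X_i)}=\prod_I\Big(\frac{Y_I}{q_I}\Big)^{N_{I_0}}\Big(\frac{1-Y_I}{1-q_I}\Big)^{N_{I_1}} .
\]
Under the prior the factors are independent, and the factor of $I$ has mean $1-\pi_I+\pi_IT_I$. As $q_I\in[1/4,3/4]$, all partial products are bounded by the integrable variable $4^{n\sum_I\gamma_I}$. Bayes' formula and dominated convergence give the stated product law. \qed

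\subsection{A general bound and proof of Theorem \ref{thm-rate}}

Set $w_I=\min(1,\sigma_I)$ if $\ell(I)<L$, and $w_I=1$ otherwise.

\begin{prop}\label{prop}
In the setting of Section \ref{sec-prelim}, there are constants $M,C$ such that
\[
E_{f_0}\Pi\Big[\sup_{U_n}|f-f_0|>M\veps\,\Big|\,X\Big]\le\frac3n+Cu^{1/10}\log n+C\sum_{|I|\le\sqrt h}\pi_Iw_I .
\]
\end{prop}

\begin{proof}
Let $\cA$ be the event of Lemma \ref{lem-mass}, and let $K$ and $\delta$ be the constants of Lemmas \ref{lem-count} and \ref{lem-prune}. Call a node $I$ inside a regular cell \emph{superfluous} if it is active and
\begin{equation}\label{superfluous}
d_I(\gin_I)\le\eta_I:=\min(\delta\sigma_I,u^{1/4}).
\end{equation}
Consider the configurations of marks that lie in $\cA$, satisfy $s_J\le K$ for every cell $J$, and have no superfluous node. By Lemmas \ref{lem-B}, \ref{lem-mass}, \ref{lem-count} and \ref{lem-prune}, the expected posterior mass of all other configurations is at most the stated bound. It remains to show that for the former, $|f-f_0|\le M\veps$ on every cell $J$.

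\emph{Sparse cells.} By Lemma \ref{lem-cells}, $f_0\le2\veps u$ on $J$. By Lemma \ref{lem-mass}, $P(J)\le2p_J+CL^2t^2$. Since $t^2/|J|\le2\veps u$, Lemma \ref{lem-change} gives
\[
\sup_Jf\le3\cdot18^KP(J)/|J|\le CL^2\veps u\le\veps .
\]
Thus both $f$ and $f_0$ lie in $[0,\veps]$ on $J$.

\emph{Regular cells.} Let $m$ be the height of $J$, and let $C_3$ be the constant of Lemma \ref{lem-gap}. Fix an integer $G\ge r$ with $2C_32^{-G/2}\le\delta$. Of the $K+1$ blocks of levels
\[
[\ell(J)+iG,\ \ell(J)+(i+1)G),\qquad0\le i\le K,
\]
at least one contains no active node of $\cT_J$. Fix such an $i$, let $I\subseteq J$ be any node of level $\ell(J)+iG$, and put $g=\gin_I$. Lemma \ref{lem-cells} gives $\sigma_I\le2^{1+KG/2}\sigma_J\le u^{1/3}$. So Lemma \ref{lem-gap} applies:
\begin{equation}\label{gapuse}
\sup_I\big|P(I)[g]_I-f_0\big|\le C_3m\sigma_I,\qquad d_I(g)\le C_3\sigma_I .
\end{equation}

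Suppose that $\cT_I$ contains an active node, and let $I'$ be one of smallest level. Its incoming profile is the restriction of $g$, and $\ell(I')\ge\ell(I)+G$. Since $0.9m\le f_0\le1.1m$ on $J$, we have $\sigma_I\le2\cdot2^{-G/2}\sigma_{I'}$. Therefore
\[
d_{I'}(g)\le d_I(g)\le C_3\sigma_I\le\min(\delta\sigma_{I'},u^{1/4}),
\]
and $I'$ is superfluous, which is excluded. Hence $s_I=0$ and $f=P(I)[g]_I$ on $I$. By \eqref{gapuse} and Lemma \ref{lem-cells}, $|f-f_0|\le Cm\sigma_J\le M\veps$ on $I$. These nodes $I$ cover $J$.
\end{proof}

Conditions \eqref{W} imply \eqref{W2}, and the last sum in Proposition \ref{prop} is at most $\sum_{l:\,2^{-l}\le\sqrt h}2^l\pi_l$, which tends to zero. This proves \eqref{local}. If $f_0\in\Sigma(\al,R)$, then $U_n=[0,1)$, and \eqref{rate} follows. \qed

\subsection{Proof of Theorem \ref{thm-nec}}

(i) A continuous density takes the value $1$, so $3/4\le f_0\le5/4$ on some node $J$. If $\|f-f_0\|_\infty\le1/4$, then $Y_I\ge1/4$ for all $I\in\cT_J$. But $\sum_{I\in\cT_J}\pi_I=\infty$. By the second Borel--Cantelli lemma, almost surely some $I\in\cT_J$ has $\gamma_I=1$ and $W_I<1/4$.

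\medskip\noindent(ii) Here constants may also depend on $M$ and on the weights. Keep $r=\lceil8\al+5\rceil$, so that $r>\al$ and $2^r\ge r+3$. Choose a $C^\infty$ function $\psi$ supported in $(0,2^{1-r})$, with $\int\psi=0$ and $\int_0^{2^{-r}}\psi\ne0$. After multiplying $\psi$ by a small constant, we have for every $l$
\[
f_0:=1+2^{-l\al}\psi(2^l\,\cdot)\in\Sigma(\al,R).
\]
A polynomial of degree at most $r$ with zero mean on $r+1$ disjoint intervals is zero. So the vector of averages of $\psi$ over the nodes of level $r$ is at a distance $d_0>0$, in maximum norm, from the linear space of such vectors for polynomials of degree at most $r$.

Let $l\to\infty$ along a sequence with $\log(1/\pi_l)/l\to\infty$. Let $n\ge3$ be the smallest integer with $M\veps_{n,\al}\le d_02^{-l\al}/2$. Then $h_{n,\al}$ is of order $2^{-l}$ and $\log n$ is of order $l$, so $n\|f_0-1\|_2^2\le Cl$.

Let $J=[0,2^{-l})$, and let $\cE$ be the event that some node of $\cT_J$ of level less than $l+r$ is active. By monotonicity, $\Pi[\cE]\le2^{r+1}\pi_l$. Outside $\cE$, the functions $f$ and $P(J)[\gin_J]_J$ have the same averages over the nodes of level $l+r$ in $J$. If moreover $\|f-f_0\|_\infty\le M\veps_{n,\al}$, then $P(J)\le2|J|$. By Lemma \ref{lem-profile}(i), $P(J)[\gin_J]_J$ is then within $4\cdot2^{-lr}$ of a polynomial of degree at most $r$ on $J$. This gives
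\[
d_02^{-l\al}\le M\veps_{n,\al}+4\cdot2^{-lr},
\]
which is false for large $l$. It therefore suffices to prove that $E_{f_0}\Pi[\cE\given X]\to0$.

The marginal likelihood is at least $\Pi[f=1]\ge\prod_I(1-\pi_I)^2>0$. Under uniformly distributed data, it follows that $E_1\Pi[\cE\given X]\le C\Pi[\cE]$. By the Cauchy--Schwarz inequality,
\[
\big(E_{f_0}\Pi[\cE\given X]\big)^2\le(1+\|f_0-1\|_2^2)^n\,E_1\Pi[\cE\given X]\le Ce^{Cl}\pi_l\to0 .
\]
This proves (ii). \qed

\subsection{Proof of Theorem \ref{thm-even}}

\emph{Upper bounds.} If $\kappa\ge\log2$, the weights \eqref{cmweights} satisfy \eqref{W2}. If $\kappa>\log2$, the sum in Proposition \ref{prop} is bounded by the tail of a convergent geometric series, which gives (i). If $\kappa=\log2$ and $f_0\ge m_0$, the sum is at most
\[
\sum_{l<L}t\sqrt{2^l/m_0}\le C\frac{\sqrt{\log n}}{L\sqrt{m_0}}\to0 .
\]
This gives the first claim of (ii).

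\emph{Part (iv).} Apply the proof of Proposition \ref{prop} with $\al=1$ and $m_0=1/2$. Every cell $J$ is regular and $|J|\ge h/4$, where now $h=\veps_{n,1}$. On the configurations considered there, $f$ is constant on each node of level $\ell(J)+KG$ in $J$. As $f_0$ has slope one, $\|f-f_0\|_\infty\ge2^{-KG}h/8$.

\emph{The remaining lower bounds.} If $f_0$ equals a constant $m$ on $I$, then
\begin{equation}\label{detect}
\|f-f_0\|_\infty\ge m|Y_I-1/2| .
\end{equation}
Indeed, write $\|f-f_0\|_\infty=\zeta m$. There is nothing to prove if $\zeta>1/2$, and otherwise $|Y_I-1/2|=|P(I_0)-P(I_1)|/(2P(I))\le\zeta/(2-2\zeta)\le\zeta$. For the evenly split prior the splits are independent under the posterior, and Lemma \ref{lem-split} gives
\begin{equation}\label{false}
\Pi\Big[|Y_I-1/2|\ge\frac1{32(N_I+1)}\,\Big|\,X\Big]\ge c\,\pi_I(N_I+1)^{-\max(a,1)} .
\end{equation}

For (iii), at least half of the $2^{L-1}$ nodes of level $L-1$ have $N_I\le4n2^{-L}\le C\log^2n$. Since $2^L\pi_{L-1}$ grows polynomially in $n$, the sum of the bounds \eqref{false} over these nodes tends to infinity. Independence and \eqref{detect} give the claim.

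For the second claim of (ii), let $\varphi$ be a fixed smooth density vanishing on $[0,1/2)$. Take $f_{0,n}=m+(1-m)\varphi$, where $m=2^{L-1}/n\ge c/\log^2n$. The interval $[0,1/2)$ contains $2^{L-2}$ nodes of level $L-1$, and $2^{L-2}$ observations on average. With probability at least $1/2$ it contains at most twice that many observations, and then at least half of these nodes have $N_I\le4$. As $\pi_{L-1}\ge c2^{-L}$, the sum of the bounds \eqref{false} over those nodes is bounded away from zero. Independence and \eqref{detect} again conclude. \qed

\section{Appendix}\label{sec-app}

We work in the setting of Section \ref{sec-prelim}. Lemma \ref{lem-profile}(i) and Lemma \ref{lem-split} do not use \eqref{W2}.

\subsection{Profiles and cells}

\begin{lem}\label{lem-profile}
(i) Every $g\in\cG_J$ is within $|J|^r$ of a polynomial of degree at most $r$, uniformly on $J$.

(ii) If $|J|\le\sqrt h$, there is a nonrandom set $\cN_J\subseteq\cG_J$, with at most $Cn^{r+1}$ elements, such that each $g\in\cG_J$ satisfies $D_J(g,g')\le2$ for some $g'\in\cN_J$.
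\end{lem}

\begin{proof}
Let $g=g_{A,\theta}$ with $A\supseteq J$. Since $|x-x_A|\le1/2$, for $k\ge1$,
\[
\frac{|g^{(k)}(x)|}{k!}\le\frac1{2|A|}\sum_{j\ge k}\binom jk2^{-(j-k)}=\frac{2^k}{|A|}\le\frac{2^k}{|J|}.
\]
Taylor's formula at $x_J$ gives (i). In the variable $2(x-x_J)/|J|\in[-1,1]$, the Taylor polynomial has coefficients bounded by $3/2$. Divide this set of coefficients into cubes of side $1/(4(r+1)n)$, and select one profile for each cube that is attained. By \eqref{scales}, two profiles in the same cube differ by at most $1/(4n)+2n^{-2}\le1/(2n)$. Hence $|\log(g/g')|\le1/n$, and $|\log([g]_I/[g']_I)|\le2/n$ on every $I\subseteq J$.
\end{proof}

\begin{lem}\label{lem-change}
If $g\in\cG_J$, then $\phi_J(g,\omega)\le3\cdot18^{s_J}/|J|$. For any two incoming functions $g,g'$,
\[
|\log\Lambda_J(g,\omega)-\log\Lambda_J(g',\omega)|\le(3s_J+1)D_J(g,g').
\]
\end{lem}

\begin{proof}
A profile satisfies $1/3\le|I|\,[g]_I\le3$ on $I$. So each fraction in \eqref{product} is at most $18$, which gives the first claim.

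For the second, take logarithms in \eqref{product} and sum over the observations. At an active node, $Y_I$ does not depend on $g$. Each of $g_I$ and $\gin_I$ is either the restriction of $g$ or a function of $\omega$ alone, and $\omega$ decides which. Thus $g$ enters only through terms $\pm\sum_{X_i\in I'}\log[g]_{I'}(X_i)$. There is one with $I'=J$, and there are at most three for each active node.
\end{proof}

\begin{lem}\label{lem-cells}
Every cell $J$ satisfies $|J|\le\sqrt h$ and $\ell(J)<L$, and $f_0$ is $(\al,R)$-smooth on $J$. On a sparse cell, $f_0\le2\veps u$. If $J$ is regular of height $m$, then:
\begin{enumerate}
\item[(i)] $0.9m\le f_0\le1.1m$ on the ancestor $A$ of $J$ with $|J|/u\le|A|<2|J|/u$;
\item[(ii)] $|J|\le mu^7$, \ $\sigma_J\le C\sqrt u$, \ $m\sigma_J\le C\veps$ \ and \ $|J|^\al\le Cm\sigma_J$;
\item[(iii)] every $I\in\cT_J$ with $\sigma_I\le u^{1/5}$ has $\ell(I)<L$.
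\end{enumerate}
\end{lem}

\begin{proof}
Let $x$ be the point defining $J$, and let $U\ni x$ be a node of length at least $\sqrt h$ on which $f_0$ is $(\al,R)$-smooth. By \eqref{smooth}, $f_0\le3R$ on $U$, and $\osc_If_0\le4R|I|^\beta$ for $I\subseteq U$. Since $\veps\le u^2$, the nodes $J$ and (in the regular case) $A$ have length at most $Ch/u\le\sqrt h$. They are therefore contained in $U$. Also $|J|\ge h\veps/2=t^2/(2\veps)>2^{-L}$ by \eqref{scales}.

On a sparse cell, \eqref{scales} gives $f_0\le\veps u+4R\veps u^9\le2\veps u$.

On a regular cell, $\veps\le\bar m\le m/u^3$, so that
\[
|J|\le|J|^\beta\le(h\bar m)^\beta\le\bar m\,(h\veps)^\beta/\veps=\bar mu^{10}\le mu^7 .
\]
Hence $\osc_Af_0\le8Rmu^6$, which gives (i). It follows that $\sigma_J$ is within constant factors of $\veps/\sqrt{m\bar m}$. The second and third bounds in (ii) then follow from $m\bar m\ge\veps^2/u$ and $m\le\bar m$.

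As $|J|^\al\le\veps\bar m^\al$, the last bound in (ii) reduces to $\bar m^{2\al+1}\le Cm$. This is clear if $\bar m=m$, because $m\le3R$. Otherwise, since $20\al^2\ge(4\al+3)\beta^2$,
\[
\bar m^{2\al+1}=\veps\,h^{2\al^2}u^{-4\al-2}\le\veps u<m .
\]
Finally, in (iii) we have $3R|I|\ge p_I\ge t^2u^{-2/5}$, so $|I|>2^{-L}$ by \eqref{scales}.
\end{proof}

\subsection{Control of empirical quantities}

\begin{lem}\label{lem-B}
$P_{f_0}(\cB^c)\le1/n$.
\end{lem}

\begin{proof}
Let $z=3\log n$. If $|v|\le\ind_I$, Bernstein's inequality gives, with probability at least $1-2n^{-3}$,
\[
\Big|\sum_iv(X_i)-n\int vf_0\Big|\le\sqrt{2np_Iz}+z .
\]
For (B1), take $v=\ind_I$. Use $|\sqrt{N_I}-\sqrt{np_I}|\le|N_I-np_I|/\sqrt{np_I}$ if $np_I\ge z$, and $|\sqrt{N_I}-\sqrt{np_I}|\le|N_I-np_I|^{1/2}$ otherwise.

For (B2), the unit sphere of $(V_I,\|\cdot\|_\infty)$ has a $1/2$-net with at most $5^{r+2}$ points. The norm of a linear form is at most twice its maximal modulus on this net.

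For (B3), put $z_J=3|J|\sup_Jf_0/p_J$. On a sparse cell $|J|\sup_Jf_0\le2t^2$, so $E_{f_0}z_J^{N_J}\le\exp(np_Jz_J)\le n^6$. By Markov's inequality, (B3) fails at $J$ with probability at most $n^{-3}$.

A union bound over at most $n$ nodes ends the proof.
\end{proof}

\begin{lem}\label{lem-acc}
There is $C_1$ such that the following holds on $\cB$. If $I$ lies in a regular cell, $g\in\cG_I$ and $d_I(g)\le\eta\le u^{1/4}$, then
\[
D_I(g,f_0)\le C_1\Big\{1+\Big(\frac\eta{\sigma_I}+\frac{\eta^2}{\sigma_I^2}\Big)\log n\Big\}.
\]
\end{lem}

\begin{proof}
Passing to a subnode does not increase $d_I(g)$ or $1/\sigma_I$. So it is enough to bound $S=\sum_{X_i\in I}\log([g]_I/[f_0]_I)(X_i)$. The ratio of two densities on $I$ has infimum at most $1$ and supremum at least $1$. Hence each term of $S$ has modulus at most $\eta$.

If $\ell(I)>L$, then (B1) at the ancestor of level $L$ gives $N_I\le C\log^2n$, and $|S|\le\eta N_I\le1$.

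If $\ell(I)\le L$, let $v=[g]_I/[f_0]_I-1$ on $I$, and $v=0$ elsewhere. Then $\int vf_0=0$ and $\|v\|_\infty\le2\eta\le1/2$. By Lemma \ref{lem-profile}(i), Lemma \ref{lem-cells}(i) and \eqref{scales}, $v$ is uniformly within $Cn^{-2}$ of an element of $V_I$. Using $|\log(1+v)-v|\le v^2$, (B2) and (B1), we get
\[
|S|\le C(\eta+n^{-2})\big(\sqrt{np_I\log n}+\log n\big)+C/n+C\eta^2(np_I+\log n).
\]
It remains to note that $np_I=\sigma_I^{-2}\log n$ and $\eta\log n\le1$.
\end{proof}

\subsection{Posterior splits and masses}

The next bounds do not depend on the location of the spike. Let $\hat y_I=N_{I_0}/N_I$, with $0/0=0$, and let $H_I(y)=N_I\kl(\bel(\hat y_I),\bel(y))$, where $\kl$ is the Kullback--Leibler divergence.

\begin{lem}\label{lem-split}
Let $\pi_I>0$, $\nu=1/(N_I+1)$ and $b=\max(a,1)$. There is $c=c(a)>0$ such that, for all data and all $z>0$,
\[
\Pi[H_I(Y_I)>z\given X]\le\frac{e^{-z}}{c\,\pi_I\nu^b},\qquad
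\Pi[\,|Y_I-1/2|\ge\nu/32\given X]\ge c\,\pi_I\nu^b .
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm-conj}, given the profiles, the posterior law of $Y_I$ is proportional to the measure
\[
e^{-H_I(y)}\big\{(1-\pi_I)\delta_{q_I}+\pi_I\bet(a,a)\big\}(dy),
\]
whose total mass is at most $1$. By symmetry assume $\hat y_I\le1/2$. Let $F$ be the set of $y\in[\hat y_I+\nu/8,\hat y_I+\nu/4]$ with $|y-1/2|\ge\nu/32$. It has Lebesgue measure at least $\nu/16$ and lies in $[\nu/8,3/4]$. On $F$ the Beta density is at least $c\nu^{b-1}$, and $H_I(y)\le N_I(y-\hat y_I)/(1-y)\le1$. So the displayed measure gives mass at least $c\,\pi_I\nu^b$ to $F$. Both inequalities follow given the profiles, and then by integration.
\end{proof}

\begin{lem}\label{lem-mass}
Let $\cA$ be the event that for every node $I$ with $\ell(I)<L$ and each child $I'$ of $I$,
\[
\big|\sqrt{p_I\,P(I')/P(I)}-\sqrt{p_{I'}}\big|\le C_2t .
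\]
For a suitable constant $C_2$, we have $\Pi[\cA^c\given X]\le1/n$ on $\cB$. Moreover, on $\cA$:
\begin{enumerate}
\item[(i)] $|\sqrt{P(I)}-\sqrt{p_I}|\le C_2Lt$ whenever $\ell(I)\le L$;
\item[(ii)] $|P(I)/p_I-1|\le11C_2\sigma_I$ whenever $I$ lies in a regular cell and $\sigma_I\le u^{1/5}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{W2}, $\pi_I\ge n^{-C}$ for $\ell(I)<L$. Lemma \ref{lem-split} and a union bound show that, with posterior probability at least $1-1/n$, all these nodes satisfy $H_I(Y_I)\le C\log n$. The Kullback--Leibler divergence dominates the squared Hellinger distance, so for both children
\[
\big|\sqrt{N_IP(I')/P(I)}-\sqrt{N_{I'}}\big|\le C\sqrt{\log n}.
\]
Together with (B1), this proves the first claim.

Write $\xi_I=|\sqrt{P(I)}-\sqrt{p_I}|$, which vanishes at the root. On $\cA$,
\[
\xi_{I'}\le\sqrt{P(I')/P(I)}\;\xi_I+C_2t,
\]
and (i) follows. For (ii), let $A$ be the ancestor of the cell given by Lemma \ref{lem-cells}(i). The path from $A$ down to $I$ has at least $\log_2(1/u)$ steps, all at levels less than $L$. Along it, the true mass of a child is at most $0.55$ times that of its parent, and every node has noise level at most $u^{1/5}$. On $\cA$, the factor in the recursion is therefore at most $\sqrt{0.55}+C_2u^{1/5}\le3/4$. Hence
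\[
\xi_I\le(3/4)^{\log_2(1/u)}C_2Lt+4C_2t\le5C_2t .
\]
Thus $|\sqrt{P(I)/p_I}-1|\le5C_2\sigma_I\le1/5$, which implies (ii).
\end{proof}

\begin{lem}\label{lem-gap}
There is $C_3$ such that the following holds on $\cA$. Let $I$ lie in a regular cell $J$ of height $m$, with $\sigma_I\le u^{1/3}$. If no node of $\cT_I$ of level less than $\ell(I)+r$ is active, then $g=\gin_I$ satisfies
\[
\sup_I\big|P(I)[g]_I-f_0\big|\le C_3m\sigma_I,\qquad d_I(g)\le C_3\sigma_I .
\]
\end{lem}

\begin{proof}
Let $v=P(I)[g]_I-f_0$ on $I$. For each of the $2^r$ nodes $I'\subseteq I$ of level $\ell(I)+r$, the assumption gives $\int_{I'}v=P(I')-p_{I'}$. Also $\sigma_{I'}\le C\sigma_I\le u^{1/5}$. By Lemma \ref{lem-mass}(ii), the average of $v$ over $I'$ has modulus at most $Cm\sigma_I$.

The same lemma gives $P(I)/\int_Ig\le Cm$. By Lemma \ref{lem-profile}(i), \eqref{smooth} and Lemma \ref{lem-cells}(ii), $v$ is the sum of a polynomial of degree at most $r$ and a remainder bounded by
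\[
Cmn^{-2}+R|J|^\al\le Cm\sigma_I .
\]
The averages of this polynomial over the nodes $I'$ are therefore bounded by $Cm\sigma_I$. As $2^r\ge r+1$, the largest modulus of these averages is a norm on polynomials of degree at most $r$. After rescaling $I$ to $[0,1)$, it is equivalent to the supremum norm, with constants depending only on $r$. This proves the first bound. The second follows because $f_0\ge0.9m$, $\sigma_I\le u^{1/3}$, and $d_I(g)$ is unchanged when $g$ is multiplied by a constant.
\end{proof}

\subsection{Selection properties of the posterior}

The next lemma uses the standard principle that sets of very small prior mass have small posterior mass \cite{ggv}. It is applied inside one cell, uniformly over the incoming profile.

\begin{lem}\label{lem-count}
There is an integer $K$ such that
\[
E_{f_0}\ind_\cB\,\Pi[s_J>K\text{ for some cell }J\given X]\le1/n .
\]
\end{lem}

\begin{proof}
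We first show that on $\cB$, for every cell $J$,
\begin{equation}\label{denominator}
\inf_{g\in\cG_J}Z_J(g)\ge n^{-C}.
\end{equation}
If $J$ is sparse and $s_J=0$, then $\phi_J(g,\omega)=[g]_J\ge1/(3|J|)$, so $\Lambda_J(g,\omega)\ge n^{-9}$ by (B3). With \eqref{moment}, this gives \eqref{denominator}.

Let $J$ be regular of height $m$, and let $b_k$ be the coefficients in \eqref{smooth} for $f_0$ on $J$. By Lemma \ref{lem-cells}, $b_0\ge m/2$. Put $\theta^*_k=|J|b_k/b_0$ for $1\le k<\al$, and $\theta_k^*=0$ for $k\ge\al$. Then $|\theta_k^*|\le2Ru^7\le1/4$, and on $J$
\[
|b_0\,g_{J,\theta^*}-f_0|\le R|J|^\al\le Cm\sigma_J .
\]
If $|\theta_k-\theta_k^*|\le1/n$ for all $k\le r$, then $|g_{J,\theta}-g_{J,\theta^*}|\le1/n+|J|^r\le\sigma_J$. For such $\theta$ we obtain $d_J(g_{J,\theta})\le C\sigma_J\le u^{1/4}$, and Lemma \ref{lem-acc} gives $D_J(g_{J,\theta},f_0)\le C\log n$.

For the recentred prior, consider the event that $\rho_J=1$, that $\theta_J$ is such a sequence, and that all other Bernoulli variables in $\cT_J$ vanish. Its prior probability is at least $\pi_Jn^{-r}/2\ge n^{-C}$. On it, $\phi_J(g,\omega)=[g_{J,\theta_J}]_J$ whatever $g$ is, so $\Lambda_J(g,\omega)\ge n^{-C}$. For the evenly split prior we have $\al\le1$, so $g_{J,\theta^*}=1$, and we use the event $s_J=0$ instead. This proves \eqref{denominator}.

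Now \eqref{cond}, \eqref{denominator} and Lemmas \ref{lem-profile}(ii) and \ref{lem-change} give, on $\cB$,
\[
\Pi[s_J>K\given X]\le n^C\sum_{g'\in\cN_J}\int_{s_J>K}e^{6s_J+2}\Lambda_J(g',\omega)\,d\Pi_J(\omega).
\]
When $s_J>K$, we have $e^{6s_J}\le(e^6h^{1/3})^Kh^{-s_J/3}$. By \eqref{mean} and \eqref{moment}, the right-hand side has expectation at most $n^C(e^6h^{1/3})^K$, with $C$ independent of $K$. This is at most $n^{-2}$ for a large enough fixed $K$. There are at most $n$ cells.
\end{proof}

The polynomial factor lost to the net is too large if one wants to exclude a single active node. In the last lemma we avoid the net by comparing with the construction in which the incoming function is $f_0$ itself.

\begin{lem}\label{lem-prune}
There is $\delta\in(0,1]$ such that, with superfluous nodes defined by \eqref{superfluous},
\[
E_{f_0}\ind_\cB\,\Pi[\cA\cap\{\text{some node is superfluous}\}\given X]\le Cu^{1/10}\log n+C\sum_{|I|\le\sqrt h}\pi_Iw_I .
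\]
\end{lem}

\begin{proof}
Fix a node $I$ inside a regular cell, and put
\[
\Delta_I=C_1\{1+2(\eta_I/\sigma_I)\log n\}\le C_1(1+2\delta\log n).
\]
Choose $\delta$, independently of $I$, so small that $e^{5\Delta_I}\le u^{-1/10}$ for large $n$.

Let $y_I=p_{I_0}/p_I\in[0.45,0.55]$. Let $\cE_I$ be the event that $I$ is active and, in case $\ell(I)<L$, that $|Y_I-y_I|\le2C_2\sigma_I$. It depends only on $\omega_I$, and it contains $\cA\cap\{I\text{ active}\}$. We claim that
\begin{equation}\label{occam}
\Pi[\cE_I]\le C\pi_Iw_I .
\end{equation}
The Beta density is bounded on $[1/4,3/4]$, which settles the case $\gamma_I=1$. If $\gamma_I=0$ and $\rho_I=1$, then $Y_I=\int_{I_0}g_{I,\theta_I}/\int_Ig_{I,\theta_I}$. The denominator is at most $3|I|/2$ and does not involve $\theta_{I,1}$. The numerator is affine in $\theta_{I,1}$ with slope $-|I|/8$. So in this case $Y_I$ has a density bounded by $12$, and \eqref{occam} follows.

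Condition on the marks outside $\cT_I$. They determine $g=\gin_I$, and $I$ can be superfluous only if $d_I(g)\le\eta_I$. In that case, on $\cB$, Lemma \ref{lem-acc} gives $D_I(g,f_0)\le\Delta_I$. Restricting the integral to $s_I=0$ shows that $Z_I(g)\ge e^{-\Delta_I}/2$. Lemma \ref{lem-change} shows that $\Lambda_I(g,\omega)\le e^{(3s_I+1)\Delta_I}\Lambda_I(f_0,\omega)$. Neither bound involves $g$, so by \eqref{cond}
\[
\ind_\cB\,\Pi[\cA\cap\{I\text{ superfluous}\}\given X]\le2\int_{\cE_I}e^{(3s_I+2)\Delta_I}\Lambda_I(f_0,\omega)\,d\Pi_I(\omega).
\]
Take expectations and use \eqref{mean}. On $\cE_I$ we have $s_I=1+s'$, where $s'\le s_I$ counts the active strict descendants of $I$ and is independent of $\omega_I$. Since $e^{3\Delta_I}\le h^{-1/3}$, \eqref{moment} and \eqref{occam} give
\begin{equation}\label{onenode}
E_{f_0}\ind_\cB\,\Pi[\cA\cap\{I\text{ superfluous}\}\given X]\le Ce^{5\Delta_I}\pi_Iw_I .
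\end{equation}

If $\sigma_I>u^{1/5}$, then $\eta_I/\sigma_I\le u^{1/20}$, so $\Delta_I\le2C_1$ and \eqref{onenode} is at most $C\pi_Iw_I$. If $\sigma_I\le u^{1/5}$, then $\ell(I)<L$ by Lemma \ref{lem-cells}(iii), so $w_I\le u^{1/5}$ and \eqref{onenode} is at most $Cu^{1/10}\pi_I$. Summing over $I$ and using $\sum_I\pi_I\le\lambda\log n$ completes the proof.
\end{proof}

\end{document}
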